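\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}
\begin{center}
\Large\bf Statistical and computational limits of principal component based clustering under an arbitrary covariance matrix
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study when a two-class Gaussian mixture can be clustered, and when it can be clustered efficiently. The means, the unknown common covariance matrix and the dimension are arbitrary. Both answers depend on how the variance of the class label is spread over the dyadic bands of the spectrum. Statistically, the bands above an explicit noise floor are usable. Computationally, the usable bands are those reached by a cascade in which the bands already found make further bands accessible. We give an adaptive polynomial-time procedure that follows the cascade. At every model we prove matching local lower bounds, for all procedures in the statistical case and for low-degree polynomials in the computational case. The bounds agree up to polynomial factors in $\log n$ and the number of bands. For power-law models, the known quadratic computational barrier disappears once the label variance decays with exponent $3/4$, although no single principal component is informative.
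\end{abstract}

\section{Introduction}
High-dimension, low-sample-size (HDLSS) data are often clustered by looking at a few principal component (PC) scores. Following the geometric approach of \citet{Hall}, \citet{YA15} proved that the first PC score recovers two classes when the squared distance between their means dominates the within-class variation. They also found a leukemia data set in which the classes appear only in the second score, and explained it by an isolated interior eigenvalue. In general, the class information is spread over many scores and mixed with stronger nuisance variation. We ask what can be done in that case.

Earlier theory mainly covers two extremes. In the first, the means are far apart relative to the largest within-class eigenvalue. Spectral and related methods are then well understood; see \citet{GV}, \citet{LZZ}, \citet{Nd}, \citet{AFW} and \citet{HG}. \citet{TJF} reach this regime after removing strong factors. In the second, only the Mahalanobis distance is large. For balanced classes in dimension $d$, \citet{DDW} showed that about $d$ observations suffice statistically and about $d^2$ in polynomial time, and they conjectured that $d^2$ is necessary. For evidence, and for the exponent $3/2$ under skewness, see \citet{MW} and \citet{DH}. These are worst-case statements, and they say nothing when $d>n$. Anisotropy and side information are known to help in related problems \citep{RM,MWSE,BG}. To our knowledge, the limits for a general covariance matrix had not been determined.

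Let $x_1,\dots,x_n\in\mathbb R^d$ be independent observations from a mixture of $\Pi_i:N_d(\mu_i,\Sigma_0)$, $i=1,2$, with proportions $\varepsilon_i\ge\varepsilon_0>0$. The letters $c,C$ denote positive constants depending only on $\varepsilon_0$. Let $\mu$ be the mean of the mixture and $\Sigma=H\Lambda H^T>0$ its covariance matrix, with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$. Define the label $y$ to be $(\varepsilon_2/\varepsilon_1)^{1/2}$ on $\Pi_1$ and $-(\varepsilon_1/\varepsilon_2)^{1/2}$ on $\Pi_2$. It has mean $0$, variance $1$, third cumulant $\kappa=(\varepsilon_2-\varepsilon_1)/(\varepsilon_1\varepsilon_2)^{1/2}$ and fourth cumulant $\kappa^2-2$. The vector of normalized true PC scores is
\begin{equation}\label{model}
z=\Lambda^{-1/2}H^T(x-\mu)=ay+(I-aa^T)^{1/2}g,\qquad a=E(yz),
\end{equation}
where $g\sim N_d(0,I)$ is independent of $y$. Thus $a_j^2$ is the share of the label variance explained by the $j$th score, and $\|a\|\le1$. The two-class results of \citet{YA15} concern the case $a_j^2\to1$ for one $j$. We allow any $a$ and any $\Lambda$.

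Section 2 gives the statistical limit. Section 3 contains the main results: the cascade, a procedure that attains it, and a matching lower bound. Section 4 works out two families of models. All proofs are in the Appendix.

\section{Statistical limit}
\subsection{Preliminary}
For an integer $l$, define the $l$th \emph{band}, its label variance and its local dimension by
\[
J_l=\{j:2^l\le\lambda_j<2^{l+1}\},\quad \rho_l=\sum_{j\in J_l}a_j^2,\quad m_l=|J_{l-1}|+|J_l|+|J_{l+1}|.
\]
For a set $U$ of bands, write $\rho(U)=\sum_{l\in U}\rho_l$. The \emph{noise floor} at level $N\ge1$ is
\[
\tau(N)=\max\{2^l(|J_l|/N)^{1/2}:|J_l|\ge N\},
\]
with $\max\emptyset=0$. A nonempty band is \emph{visible} if $2^l>\tau(N)$. Let $R(N)$ be the total label variance of the visible bands. A visible band has $|J_l|,|J_{l+1}|<N$ and $|J_{l-1}|<4N$, so $m_l\le6N$.

\begin{condition}\label{con}
The integer $L\ge2$ is at least $\log n$ and at least the number of nonempty bands.
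\end{condition}
There are at most $2+\log_2(\lambda_1/\lambda_d)$ nonempty bands, so $L$ is typically logarithmic. No relation between $n$ and $d$ is assumed.

For $w\in\mathbb R^d$, let $\varrho(w)$ be the squared correlation between $w^Tx$ and $y$ for a new observation. Let $e(\varrho)$ be the Bayes error for predicting $y$ from $\varrho^{1/2}y+(1-\varrho)^{1/2}N(0,1)$. This is the error of the best threshold rule along a direction with $\varrho(w)=\varrho$. Finally, $\err$ denotes the misclustered fraction, minimized over the two matchings of labels.

\subsection{Optimality of the visible bands}
\begin{theorem}\label{stat}
(i) Assume Condition \ref{con} and $N=n/L^{30}\ge1$. An exhaustive search, given only the data and $L$, returns $\hat w$ with $\varrho(\hat w)\ge R(N)-L^{-2}$ with probability at least $1-C/L$.

(ii) Let $N\ge8n$. There is a matrix $B$ with singular values in $[2^{-1/2},1]$ with the following property. If $O$ is a Haar orthogonal matrix, every clustering rule based on $OB(x_i-\mu)$, $i\le n$, satisfies
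\[
E(\err)\ge e\{R(N)\}-C(n/N+1/n)^{1/2}.
\]
The rule may know everything about the model except $O$.
\end{theorem}

\section{Computational limit}
\subsection{The cascade}
Put $q_l=\rho_l^2/m_l$ and $\psi(\omega)=\omega(\kappa^2+\omega)$. Starting from $U=\emptyset$, add a visible band $l$ to $U$ whenever
\begin{equation}\label{rule}
N\,q_l\,\psi\{\rho(U)+q_l^{1/2}\}\ge1 .
\end{equation}
The rule is monotone, so the final set $U(N)$ does not depend on the order of the additions, and it increases with $N$. Define
\[
R_c(N)=\rho\{U(N)\}\le R(N).
\]
In \eqref{rule}, the bands already found act as a noisy label of strength $\rho(U)$. The term $q_l^{1/2}$ is the start that a band can give itself. The two terms of $\psi$ come from the third and fourth cumulants. The cascade either stalls early or essentially completes:

\begin{proposition}\label{aon}
Under Condition \ref{con}, $R_c(N)\ge\eta>0$ implies $R_c(6L^2N/\eta^4)\ge R(N)-\eta$.
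\end{proposition}

\begin{theorem}\label{upper}
Assume Condition \ref{con}, $N=n/L^{30}\ge1$ and $R_c(N)\ge1/L$. The procedure of Section 3.2 uses only the data and $L$, and runs in time polynomial in $n$ and $d$. With probability at least $1-C/L$, its output satisfies
\[
\varrho(\hat w)\ge R(N)-L^{-2}.
\]
\end{theorem}
Thus, once the cascade gets going, a polynomial-time procedure has the same guarantee as exhaustive search.

\subsection{The procedure}
Let $\delta=L^{-3}$, $n_1=\lceil NL^{13}\rceil$ and $n_2=n_1L^6$. Running time is counted in real arithmetic.

\emph{Step 1 (mixing).} Form $L(n_1+n_2)$ linear combinations of the first $\lfloor n/2\rfloor$ observations. Their coefficient vectors are a uniformly random orthonormal system orthogonal to $(1,\dots,1)^T$. Divide the combinations into $L$ equal sets.

\emph{Step 2 (bands).} In each set, use the first $n_1$ vectors to define $\xi(x)=n_1^{-1/2}(\tilde x_i^Tx)_{i\le n_1}$. Let $\hat S$ be the average of $\xi\xi^T$ over the other $n_2$ vectors. Denote its positive eigenvalues by $\hat s_k$ and its unit eigenvectors by $\hat v_k$. Let $W$ be the linear map with coordinates $\hat s_k^{-1/2}\hat v_k^T\xi(x)$. The \emph{block} $A_l$ consists of the rows of $W$ with $\hat s_k\in[4^l/2,\,8\cdot4^l]$. Collect the nonempty blocks from all $L$ sets.

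\emph{Step 3 (cumulants).} Divide the other observations into $2L+4$ batches, each with $n_3\ge cn/L$ groups of nine. From a group $x_{(1)},\dots,x_{(9)}$, form
\[
u=\frac{2x_{(1)}-x_{(2)}-x_{(3)}}{\sqrt6},\quad u'=\frac{x_{(4)}+x_{(5)}-x_{(6)}-x_{(7)}}2,\quad u''=\frac{x_{(8)}-x_{(9)}}{\sqrt2}.
\]
Write $\hat E\phi(u)$ for the batch average of $\phi(u)-\phi(u')$, and put $\chi_A(u)=\|Au\|^2-\|Au''\|^2$. For $p=3,4$, define
\begin{align*}
t_p(b)&=\hat E(b^Tu)^p,& T_p(A,b)&=\hat E(b^Tu)^{p-2}Au(Au)^T,\\
t_0(A)&=\hat E\chi_A(u)Au,& T_0(A)&=\hat E\chi_A(u)Au(Au)^T.
\end{align*}
The \emph{candidate} of such a matrix $T$ is $A^Tv$, where the unit vector $v$ maximizes $|v^TTv|$.

\emph{Step 4 (cascade).} Each lettered operation uses a fresh batch.
\begin{itemize}
\item[(a)] For each block $A$, store the candidate of $T_0(A)$ and compute $b_A=A^Tt_0(A)/\|t_0(A)\|$.
\item[(b)] For each block $A$, store the candidate of $T_3(A,b_A)$.
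\item[(c)] Select the stored candidate $b$ that maximizes $|t_3(b)|+|t_4(b)|$.
\item[(d)] For each block $A$ and $p=3,4$, store the candidate of $T_p(A,b)$.
\end{itemize}
Operations (c) and (d) are repeated $L$ times.

\emph{Step 5 (output).} Perform (c) once more. Take $W$ from the first set. On the last batch, maximize $|v^TT_p(W,b)v|$ over $p\in\{3,4\}$ and unit $v$. Return $\hat w=W^Tv$.

\begin{remark}
Step 2 is a form of the cross-data-matrix method of \citet{YA10}. Projection pursuit by kurtosis goes back at least to \citet{PP}, and norm-weighted matrices such as $T_0$ were used by \citet{HSSS} and \citet{DDW}. The map $W$ need not estimate any eigenvector of $\Sigma$ consistently.
\end{remark}

\subsection{Lower bound when the cascade stalls}
A lower bound at one model must allow for some uncertainty about that model. We call
\[
x'=B(x-\mu)+e_1+e_2
\]
a \emph{neighbor at level $N$} if $B$ has singular values in $[1/3,2]$ and $e_1,e_2$ are centered Gaussian vectors, independent of each other and of $(x,y)$, such that
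\[
\var(e_1)\le L^{-2}\var(x'),\qquad \mathrm{rank}\,\var(e_2)\le N,\qquad \|\var(e_2)\|\le\tau(N).
\]
So we allow a bounded linear distortion, a small relative noise, and a noise under the floor.

\begin{theorem}\label{lower}
Assume Condition \ref{con}, $n\ge2$, $N=nL^{200}$ and $R_c(N)\le L^{-50}$. There are a neighbor $x'$ at level $N$ and a random orthogonal matrix $O$ commuting with $\var(x')$ such that every polynomial $f$ of degree at most $L$ in $(Ox'_1,\dots,Ox'_n)$ satisfies
\[
\{E(fy_1y_2)\}^2\le CL^{-2}E(f^2).
\]
Moreover, the function $R'$ of the neighbor satisfies $R'(64N_0)\ge(1-L^{-2})R(N_0)$ for all $L\le N_0\le N$.
\end{theorem}
Low-degree polynomials therefore cannot tell whether two observations are in the same class, even when the covariance matrix of the mixture is known. The last assertion shows that the obstruction is computational: statistically, the neighbor is as easy as the original model.

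\begin{remark}
Low-degree polynomials are a standard proxy for efficient algorithms \citep{SW}. Extending Theorem \ref{lower} to all such algorithms remains conjectural. Some noise is needed for that reading, since lattice reduction solves the noiseless problem \citep{ZSWB}.
\end{remark}

Together, the three theorems say that $R_c$ decides whether efficient clustering is possible.

\begin{corollary}\label{main}
Consider any sequence of models with $n\to\infty$ that satisfies Condition \ref{con}.

(i) If $R_c(n/L^{31})\to1$, a polynomial-time procedure has $\err\to0$ in probability. If $\{1-R_c(n/L^{31})\}\log n\to0$, then $P(\err=0)\to1$.

(ii) If $\limsup R_c(nL^{403})<1$, then for each large $n$ there is a randomly rotated neighbor at level $nL^{200}$ for which one of the following holds. Either every rule has $E(\err)$ bounded away from zero, or every polynomial of degree at most $L$ has correlation $O(1/L)$ with $y_1y_2$.
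\end{corollary}

\section{Examples}
\subsection{One informative band}
Suppose that the label variance, with $\|a\|\to1$, lies in one band of $M\le d/2$ eigenvalues of order $\lambda$. Suppose also that they are at least $8$ and that all other eigenvalues equal $1$. The definitions give the levels
\[
N_{\rm stat}\asymp\max\Big\{M,\frac d{\lambda^2}\Big\},\qquad
N_{\rm comp}\asymp\max\Big\{\frac{M^{3/2}}{\kappa^2+M^{-1/2}},\frac d{\lambda^2}\Big\}
\]
at which $R$ and $R_c$ become close to one. For $M=1$, this is the usual HDLSS threshold for spectral clustering. For $d/\lambda^2\le M$, it contains the rates $M^2$ and $M^{3/2}$ quoted in Section 1. Adding a few eigenvalues that carry no label variance changes neither rate, however large they are.

\subsection{Power-law models}
Let $\lambda_j=j^{-\nu}$ with $\nu>1/2$, and let $M\le d\le M^{O(1)}$. Let $a_j^2$ be proportional to $j^{-\beta}$ for $j\le M$ and zero otherwise, where $0\le\beta<1$ and $\|a\|\to1$. Put $p=4$ if the classes are balanced, and $p=3$ if the proportions are fixed and unequal. Up to logarithmic factors,
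\begin{equation}\label{power}
N_{\rm stat}\asymp M,\qquad N_{\rm comp}\asymp M^{\max\{1,\;p\min(1/2,\,1-\beta)\}}.
\end{equation}
Indeed, $\tau(N)=O(N^{-\nu})$, with equality in order for $N\le cM$. A full band around an index $j\le M$ has $m_l\asymp j$ and $\rho_l\asymp(j/M)^{1-\beta}$. If $\beta\le1/2$, the largest $q_l$ is of order $1/M$. Nothing starts before $N\asymp M^{p/2}$, and at that level a band with $\rho_l\asymp1$ is added. If $\beta>1/2$, the cascade starts in the top band at $N\asymp M^{p(1-\beta)}$. It passes the index $j$ when $N$ is of order $j(M/j)^{p(1-\beta)}$, which is largest at $j=1$ or $j=M$. Proposition \ref{aon} then gives \eqref{power}.

So the computational gap closes exactly at $\beta=3/4$ for balanced classes, and at $\beta=2/3$ for unbalanced classes. Throughout this family, any fixed number of true PC scores explains a vanishing share of the label, and $\|\mu_1-\mu_2\|^2/\lambda_1\to0$. The leading scores are nevertheless essential, because they start the cascade.

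\section{Concluding remarks}
For two Gaussian classes with a common covariance matrix, the difficulty of clustering is determined by the label variances $\rho_l$ and the sizes of the bands. The results suggest using the scores in stages, rather than retaining a fixed number of them.

The powers of $L$ are far from optimized, so the bounds concern rates and do not cover small fixed $n$. The lower bounds are local, and the computational one is restricted to polynomials. Three or more classes, unequal covariance matrices and non-Gaussian noise remain open.

\appendix
\section{Appendix}
We may assume that $L$ exceeds a large constant, since otherwise Theorems \ref{stat}(i) and \ref{upper} and the inequality for $f$ in Theorem \ref{lower} are trivial. In analyzing the procedure, we express all vectors and linear maps in the coordinates $z$ of \eqref{model}. Then $\varrho(b)=r(b)/\|b\|^2$, where $r(b)=(b^Ta)^2$.

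We use two standard facts about a $k\times k'$ standard Gaussian matrix $G$ \citep{V}. Each holds with probability at least $1-2e^{-t^2/2}$. First, if $k'\le k$, its singular values lie within $\sqrt{k'}+t$ of $\sqrt k$. Second, $\|GD\|\le\|D\|_F+(\sqrt k+t)\|D\|$ for a fixed matrix $D$.

\subsection{Lemmas and their proofs}
\begin{lemma}\label{mix}
The vectors of Step 1 are within total variation distance $C/L$ of independent $N_d(0,\Sigma)$ vectors.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the $n'\times n_0$ coefficient matrix, where $n'\le CnL^{-10}$ and $n_0=\lfloor n/2\rfloor$. Let $Y$ be the vector of labels. The $i$th combination is $(\varepsilon_1\varepsilon_2)^{1/2}(\Gamma Y)_i(\mu_1-\mu_2)$ plus independent $N_d(0,\Sigma_0)$ noise. So it suffices to compare $\Gamma Y$ with $N_{n'}(0,I)$.

Given $Y$, the vector $\Gamma Y$ is distributed as $n'$ coordinates of a uniform point on the sphere of radius $s\sqrt{n_0-1}$ in $\mathbb R^{n_0-1}$, where $s^2$ is the sample variance of $Y$. By \citet{DF}, this law is within $Cn'/n_0$ of $N_{n'}(0,s^2I)$. The latter is within $C\sqrt{n'}|s^2-1|$ of $N_{n'}(0,I)$, and $E|s^2-1|\le Cn^{-1/2}$.
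\end{proof}

\begin{lemma}\label{bands}
Suppose the vectors of Step 1 are independent $N_d(0,\Sigma)$. With probability at least $1-C/L$, the following hold.

(i) In every set, $\|WW^T-I\|\le C\delta$ and $\|Wa\|^2\ge R(N)-C\delta$.

(ii) For every visible $l$, some set gives a block $A_l$ with at most $m_l$ rows and $\|A_la\|^2\ge\rho_l/6$.
\end{lemma}
\begin{proof}
Fix a set and write $\tau=\tau(N)$. There are independent standard Gaussian matrices $Z_1,Z_2$ such that $\xi=Fz$, $F=Z_1\Lambda/\sqrt{n_1}$ and $\hat S=FZ_2^TZ_2F^T/n_2$. Let the \emph{head} be the union of the bands with $|J_l|<N/\delta^2$, and let the \emph{tail} be the rest. The head contains all visible bands and has at most $NL^7\le\delta^2n_1$ indices. In the tail, $\lambda_j\le2\delta\tau$ and $\sum\lambda_j^2\le4LN\tau^2$.

Write $F=(Q\Lambda_h,F_t)$ accordingly. With probability at least $1-Ce^{-cL^7}$,
\begin{equation}\label{good}
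\|Q^TQ-I\|\le C\delta,\quad \|F_t\|\le C\delta\tau,\quad (1-C\delta)FF^T\le\hat S\le(1+C\delta)FF^T .
\end{equation}
We work on this event. The last relation gives $\|WW^T-I\|\le C\delta$ and shows that $W$ and $F$ have the same row space. Let $a_V$ be the part of $a$ in the visible bands, and put $u=Q(Q^TQ)^{-1}\Lambda_h^{-1}a_V$. Then $\|F^Tu-a_V\|\le C\delta\|a_V\|$. So the projection of $a$ on the row space has norm at least $\|a_V\|-C\delta$, which proves (i).

Let $l$ be visible. By \eqref{good} and Weyl's inequality, $\hat s_k^{1/2}$ differs from the $k$th largest head eigenvalue $\lambda_{(k)}$ by at most $C\delta(\lambda_{(k)}+\tau)$, where we pad with zeros. Hence $\hat s_k\in[4^l/2,8\cdot4^l]$ forces $\lambda_{(k)}\in[2^{l-1},2^{l+2})$. Thus $A_l$ has at most $m_l$ rows.

Next fix $j\in J_l$, let $\mathbf e_j$ be the $j$th coordinate vector, and put $f=F\mathbf e_j$. Let $\pi$ be the measure with mass $(W\mathbf e_j)_k^2$ at $\hat s_k/\lambda_j^2$. Then
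\[
\int d\pi\le1+C\delta,\qquad\int t\,d\pi=\|f\|^2/\lambda_j^2\le1+C\delta .
\]
Take $u=Q(Q^TQ)^{-1}\mathbf e_j$. It satisfies $u^Tf=\lambda_j$, $\|u\|^2\le1+C\delta$ and $\|F^Tu\|^2\le(1+C\delta)\lambda_j^2$. By the Cauchy--Schwarz inequality,
\[
\int\frac t{1+t}\,d\pi=f^T(\hat S+\lambda_j^2I)^{-1}f\ge\frac{(u^Tf)^2}{u^T(\hat S+\lambda_j^2I)u}\ge\frac12-C\delta .
\]
Since $(t-1)^2/(1+t)=1+t-4t/(1+t)$, we get $\int(t-1)^2/(1+t)\,d\pi\le C\delta$. The total mass is at least $1/2-C\delta$, so $\pi([1/2,2])\ge1/3$. This gives $\|A_l\mathbf e_j\|^2\ge1/3$ for all $j\in J_l$.

It remains to exclude cancellation in $A_la$. For a diagonal sign matrix $D$, the map $(Z_1,Z_2)\mapsto(Z_1D,Z_2D)$ preserves the distribution, $\hat S$ and the event \eqref{good}, and it sends $A_l$ to $A_lD$. For uniformly random signs, $X=\|A_lDa\|^2$ has
\[
E_DX=\sum_ja_j^2\|A_l\mathbf e_j\|^2\ge\rho_l/3,\qquad E_DX^2\le3(E_DX)^2.
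\]
By the Paley--Zygmund inequality, $X\ge\rho_l/6$ with probability at least $1/12$. Each set therefore succeeds for $l$ with probability at least $1/13$. The sets are independent and $L(12/13)^L\le C/L$, which proves (ii).
\end{proof}

Put $\gamma_3=\kappa/\sqrt6$ and $\gamma_4=(\kappa^2-2)/4$, so that $\max_p|\gamma_p|\ge c$.

\begin{lemma}\label{conc}
Let $A$ have $m\le n_1$ rows, let $\|A\|,\|b\|\le2$, and suppose both are independent of the batch. Put $\alpha=Aa$ and $\epsilon=CL^3/\sqrt{n_3}$. With probability at least $1-n^{-9}$, for $p=3,4$,
\begin{align*}
|t_p(b)-\gamma_p(b^Ta)^p|&\le\epsilon,& \|T_p(A,b)-\gamma_p(b^Ta)^{p-2}\alpha\alpha^T\|&\le\epsilon\sqrt m,\\
\|t_0(A)-\gamma_3\|\alpha\|^2\alpha\|&\le\epsilon m,& \|T_0(A)-\gamma_4\|\alpha\|^2\alpha\alpha^T\|&\le\epsilon m,
\end{align*}
and the error of $t_0(A)$ in the direction of $\alpha$ is at most $\epsilon\sqrt m$.
\end{lemma}
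\begin{proof}
The vectors $u,u',u''$ are independent, centered and isotropic. Additivity of cumulants gives $Eu^{\otimes p}-Eu'^{\otimes p}=\gamma_pa^{\otimes p}$ for $p=3,4$. Hence the stated centers are the exact means.

Each of the three vectors is a bounded multiple of $a$ plus a $N_d(0,I-aa^T)$ vector. By Gaussian concentration, outside an event of probability $n^{-100}$,
\[
|v^TAu|^2\le CL,\quad(b^Tu)^2\le CL,\quad\|Au\|^2\le CmL,\quad\big|\|Au\|-\|Au''\|\big|\le C\sqrt L
\]
for a fixed unit $v$, and the same holds for $u'$. In particular, $|\chi_A(u)|\le CL\sqrt m$. Truncating the summands to this event changes their means by at most $n^{-40}$.

A truncated matrix summand is $wAu(Au)^T$ with $|w|\le CLw_0$, where $w_0=1$ for $T_p$ and $w_0=\sqrt m$ for $T_0$. Its norm is at most $CL^2w_0m$, and its matrix second moment has norm at most $CL^3w_0^2m$. Since $m\le n_3$, the matrix Bernstein inequality \citep{T} bounds the error by $CL^3w_0(m/n_3)^{1/2}$. For $t_p$, and for $t_0$ along $\alpha$ and the $m$ coordinate axes, Hoeffding's inequality gives the stated bounds.
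\end{proof}

\begin{lemma}\label{wish}
Let $S$ be an $n\times n$ standard Wishart matrix with $M\ge8n-1$ degrees of freedom, and let $D\ge0$ be fixed. Then $\KL(S+D\,\|\,S)\le C\|D\|_F^2/M$.
\end{lemma}
\begin{proof}
The density of $S$ is proportional to $(\det S)^{(M-n-1)/2}e^{-\tr S/2}$. So the divergence equals
\[
\tfrac12\tr D-\tfrac12(M-n-1)E\log\det(I+S^{-1}D).
\]
Use $\log(1+t)\ge t-t^2/2$ and $ES^{-1}=I/(M-n-1)$. The linear terms cancel, leaving at most $ME\|S^{-1}\|^2\|D\|_F^2/4$. By \citet{CD}, $P(\|S^{-1}\|^{1/2}>t)\le\{e\sqrt M/(kt)\}^k$ with $k=M-n+1$. Hence $E\|S^{-1}\|^2\le C/M^2$.
\end{proof}

\begin{lemma}\label{ld}
In \eqref{model}, let $a_j=\pm s_j^{1/2}$ with independent uniform signs, common to all $n$ observations, and let $\sum_js_j\le1-L^{-2}$. Suppose that $0<\theta\le\omega\le\zeta\le CL^{-48}$ and
\[
\sum_j\min(s_j,s_j^2/\theta)\le\omega,\qquad n\theta\omega^2(\kappa^2+\omega)\le\zeta .
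\]
Then $\{E(fy_1y_2)\}^2\le CL^{-2}E(f^2)$ for every polynomial $f$ of degree at most $L$ in $z_1,\dots,z_n$.
\end{lemma}
\begin{proof}
Call $j$ \emph{revealed} if $s_j>\theta$, and \emph{hidden} otherwise. By the Cauchy--Schwarz inequality, it suffices to prove the bound conditionally on the revealed signs.

We use Theorem 2.2 of \citet{SW}. Suppose one observes $X+\sigma G$, with $G$ standard Gaussian and independent of $(X,\upsilon)$. Then every polynomial $f$ of degree at most $L$ satisfies
\[
\{E(f\upsilon)\}^2\le E(f^2)\sum_{|\mathcal G|\le L}\sigma^{-2|\mathcal G|}c_{\mathcal G}^2.
\]
Here $\mathcal G$ runs over multisets of entries of $X$, and $c_{\mathcal G}$ is the joint cumulant of $\upsilon$ and those entries. The theorem is stated for $\upsilon$ a function of $X$; replacing $\upsilon$ by $E(\upsilon|X)$ changes neither side.

Take $\upsilon=y_1y_2$, $\sigma=1/L$ and $X_i=ay_i+\{(1-\sigma^2)I-aa^T\}^{1/2}g_i$. Put $w_i=y_i+\sqrt{-1}\,h_i$, where the $h_i$ are independent $N(0,1)$. The joint cumulant generating functions of $(\upsilon,X_{ij})$ and $(\upsilon,w_ia_j)$ differ by a quadratic form that does not involve the argument of $\upsilon$. So we may compute $c_{\mathcal G}$ with $w_ia_j$ in place of $X_{ij}$. Note that
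\[
Ew_i=Ew_i^2=0,\qquad Ew_i^3=\kappa,\qquad E|w_i|^k\le(C\sqrt k)^k .
\]

View $\mathcal G$ as a bipartite multigraph with $k$ edges between observations and coordinates. Call the observations $1$ and $2$ roots. If $c_{\mathcal G}\ne0$, then $k\ge1$ and the following hold.
\begin{itemize}
\item Each hidden coordinate that occurs has even degree, by sign symmetry.
\item Each non-root observation that occurs has degree at least $3$, since $Ew_i=Ew_i^2=0$.
\item After deleting the revealed coordinates and merging the roots, the graph is connected. Otherwise the variables split into two independent groups.
\end{itemize}
Let $t$ be the number of non-root observations, and let $v$ of them have degree $3$. Expand the cumulant over set partitions. In a nonzero term, the three edges at each of these $v$ vertices lie in one part and contribute a factor $\kappa$. Therefore
\[
c_{\mathcal G}^2\le(Ck)^{6k}\kappa^{2v}\prod_js_j^{\deg j}.
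\]

The \emph{shape} of $\mathcal G$ forgets the names of the non-root observations and of the hidden coordinates, and merely marks the edges that go to revealed coordinates. There are at most $(Ck)^{2k}$ shapes. Fix one with $h$ hidden coordinates and $k_h$ edges incident to them. Summing over names gives a factor $n^t$ for the observations and at most $\omega$ for each marked edge. A hidden coordinate of degree $i\ge2$ gives $\sum_{j\text{ hidden}}s_j^i\le\theta^{i-1}\omega$. Connectedness implies $k_h-h\ge t$, and counting degrees gives $k\ge4t-v$. Since $\theta\le\omega$, the sum of $\kappa^{2v}\prod_js_j^{\deg j}$ over the shape is at most
\begin{align*}
n^t\kappa^{2v}\theta^{k_h-h}\omega^{k-k_h+h}&\le(n\theta)^t\kappa^{2v}\omega^{k-t}\\
&=(n\theta\kappa^2\omega^2)^v(n\theta\omega^3)^{t-v}\omega^{k-4t+v}\le\zeta^{k/4}.
\end{align*}
The total is at most $\sum_{k=1}^L(CL^{10}\zeta^{1/4})^k\le CL^{-2}$.
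\end{proof}

\subsection{Proofs of the theorems, corollary and proposition}
\subsubsection{Proof of Proposition \ref{aon}}
Let $N'=6L^2N/\eta^4$. A band that is visible at level $N$ and has $\rho_l\ge\eta/L$ satisfies $q_l\ge\eta^2/(6L^2N)$. Hence $N'q_l\psi(\eta)\ge1$. Since $\rho\{U(N')\}\ge\eta$, the band belongs to $U(N')$. The other bands visible at level $N$ carry label variance at most $\eta$. \qed

\subsubsection{Proof of Theorem \ref{upper}}
There are at most $3Ln_1\le n$ blocks and at most $n^2$ candidates, so the running time is polynomial. By Lemma \ref{mix} and a union bound, we may assume the conclusions of Lemma \ref{bands}, and those of Lemma \ref{conc} for every statistic computed. Note that $\epsilon\le CL^{-11}L^{-1/2}N^{-1/2}$.

If $T=\beta\alpha\alpha^T+\mathcal E$ and the unit vector $v$ maximizes $|v^TTv|$, then
\begin{equation}\label{eig}
(v^T\alpha)^2\ge\|\alpha\|^2-2\|\mathcal E\|/|\beta| .
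\end{equation}
Call $|\beta|\,\|\alpha\|^2$ the \emph{signal}. For the block of Lemma \ref{bands}(ii), the candidate has $r\ge\rho_l/8$ whenever the signal is at least $10\|\mathcal E\|$. We then say that $l$ is \emph{found}.

We have $\psi(s+t)\le4\max\{\psi(s),\psi(t)\}$, and $\psi(\omega)\le C\max_p\gamma_p^2\omega^{p-2}$ for $\omega\le1$. So if $l$ is added to $U$ by \eqref{rule}, then for some $p\in\{3,4\}$,
\[
\text{(I)}\quad N\gamma_p^2q_l^{p/2}\ge c\qquad\text{or}\qquad\text{(II)}\quad N\gamma_p^2q_l\,\rho(U)^{p-2}\ge c .
\]
Let $A$ be the block for $l$ from Lemma \ref{bands}(ii), with $m$ rows. Put $\alpha=Aa$ and $q=\|\alpha\|^4/m\ge q_l/36$.

\emph{Case (I), $p=4$.} The signal of $T_0(A)$ is $|\gamma_4|qm\ge cm/\sqrt N$, and its error is at most $\epsilon m$. So $l$ is found in (a).

\emph{Case (I), $p=3$.} The mean of $t_0(A)$ has norm
\[
s=|\gamma_3|(qm)^{3/4}\ge cm^{3/4}/\sqrt N\ge2\epsilon m^{3/4}.
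\]
Thus the component of $t_0(A)$ along $\alpha$ has size at least $s/2$, while $\|t_0(A)\|\le2sm^{1/4}$. It follows that $r(b_A)\ge\|\alpha\|^2/(16\sqrt m)=\sqrt q/16$. The signal of $T_3(A,b_A)$ is then at least $|\gamma_3|q^{3/4}\sqrt m/4\ge c(m/N)^{1/2}$, and its error is at most $\epsilon\sqrt m$. So $l$ is found in (b).

\emph{Case (II).} If the selected $b$ has $r(b)\ge\rho(U)/(16L)$, the signal of $T_p(A,b)$ is at least $cL^{-1}(m/N)^{1/2}$. So $l$ is found in (d).

Now consider the selection (c). Let $h(r)=|\gamma_3|r^{3/2}+|\gamma_4|r^2$, and let $r_*$ be the largest value of $r$ among the stored candidates. The selected $b$ has $h\{r(b)\}\ge h(r_*)-4\epsilon$. The first band of the cascade satisfies (I), so it is found in (a) or (b). Since $\rho_l\ge\sqrt{q_l}$, this gives $h(r_*)\ge c/\sqrt N\ge8\epsilon$. Hence $h\{r(b)\}\ge h(r_*)/2\ge h(r_*/2)$, and $r(b)\ge r_*/2$.

Consequently, if all bands of $U$ have been found, the next selection has $r(b)\ge\rho(U)/(16L)$. By induction along the cascade, all bands of $U(N)$ are found within $L$ rounds. In Step 5 we therefore have $r(b)\ge1/(16L^2)$, and $\beta_*=\max_p|\gamma_p|r(b)^{(p-2)/2}\ge cL^{-2}$. The argument for \eqref{eig}, with the maximum also taken over $p$, gives
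\[
r(\hat w)\ge\|Wa\|^2-2\epsilon\sqrt{n_1}/\beta_*\ge R(N)-CL^{-3}.
\]
Since $\|\hat w\|^2\le1+C\delta$, the result follows. \qed

\subsubsection{Proof of Theorem \ref{stat}}
(i) Take $W$ from the first set, and a $\delta$-net of the unit sphere in its range with at most $(3/\delta)^{n_1}$ points. For each $b=W^Tv$ with $v$ in the net, estimate $\gamma_p(b^Ta)^p$ by the median of $\lceil Cn_1L\rceil$ disjoint averages of $(b^Tu)^p-(b^Tu')^p$. The summands have bounded variance. By Chebyshev's and Hoeffding's inequalities, with probability at least $1-C/L$ all errors are at most $C(n_1L/n)^{1/2}\le CL^{-8}$.

Return the $b$ with the largest sum of absolute estimates. Let $r_*$ be the maximum of $r$ over the net, so that $r_*\ge R(N)-C\delta$. The function $h$ above is convex with $h(0)=0$, hence superadditive. Thus
\[
c\{r_*-r(b)\}^2\le h\{r_*-r(b)\}\le h(r_*)-h\{r(b)\}\le CL^{-8}.
\]
This gives $\varrho(b)\ge R(N)-C\delta$.

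(ii) Let $B$ rescale the PC coordinates so that every eigenvalue in $J_l$ becomes $2^l$. This leaves $a$ unchanged. Rotate within each band so that $a$ vanishes except in one coordinate, called the \emph{core} of the band. All other coordinates are Gaussian and independent of each other, of the cores and of $y$.

Because $O$ is Haar, the law of the data given their Gram matrix $K$ does not depend on the labels. So any rule may be regarded as a randomized function of $K$. Let $\Delta=\sum_l2^lz_{(l)}z_{(l)}^T$, where the sum is over the invisible bands and $z_{(l)}\in\mathbb R^n$ lists the normalized core scores. Let $P$ and $P_0$ be the joint laws of the labels with $K$ and with $K-\Delta$, respectively.

If $\tau=\tau(N)=0$, then $P=P_0$. Otherwise let $l_0$ attain the maximum in $\tau(N)$. The non-core coordinates of $J_{l_0}$ contribute $2^{l_0}S$ to $K$, where $S$ is an independent Wishart matrix with $|J_{l_0}|-1$ degrees of freedom. Since $\sum_{2^l\le\tau}2^l\le2\tau$, we have $E\|\Delta\|_F^2\le C\tau^2n^2$. Conditioning on everything except $S$ and applying Lemma \ref{wish},
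\[
\KL(P\|P_0)\le C\tau^2n^2/(4^{l_0}|J_{l_0}|)=Cn^2/N .
\]

Under $P_0$, the rule sees the labels only through the visible cores. Given these, the labels are independent. Their conditional Bayes errors are independent and identically distributed, with mean $e_*=e\{R(N)\}$. Apply Hoeffding's lemma first to the labels and then to these errors, and sum over the two matchings. For $t>0$, this gives
\[
E_{P_0}\exp\{t(e_*-\err)\}\le2\exp\{t^2/(4n)\}.
\]
By the variational formula for the divergence, $e_*-E_P(\err)\le\{\KL(P\|P_0)+\log2\}/t+t/(4n)$. Optimizing over $t$ proves the claim. \qed

\subsubsection{Proof of Theorem \ref{lower}}
\emph{The neighbor.} Round the eigenvalues and define the cores as in the preceding proof. We form disjoint groups of coordinates, each with a scalar covariance matrix.

If $\tau(N)>0$, the \emph{low group} consists of the invisible cores and $\lfloor N/2\rfloor$ non-core coordinates of $J_{l_0}$. Add independent noise to raise all their variances to $\tau(N)$. This group has between $N/2$ and $N$ coordinates.

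For each visible $l$, let $l^*\in\{l-1,l,l+1\}$ maximize $|J_{l^*}|$, and rescale the core of $l$ to variance $2^{l^*}$. The group $l^*$ consists of the cores sent to it and the remaining non-core coordinates of $J_{l^*}$. It has at least $|J_{l^*}|/2\ge m_l/6$ coordinates and receives at most three cores.

Let $\Sigma'$ be the resulting diagonal covariance matrix. Multiply the vector by $(1-L^{-2})^{1/2}$ and add $N_d(0,L^{-2}\Sigma')$ noise. The result is a neighbor $x'$ with $\var(x')=\Sigma'$. Let $O$ first rotate each group so that its label variance is spread equally over its coordinates, and then flip all signs at random. Then $O$ commutes with $\Sigma'$. The normalized scores of $Ox'$ have the form in Lemma \ref{ld}, and they are linear functions of $Ox'$.

\emph{The parameters.} Let $r=R_c(N)$. Let $q$ be the largest of $1/N$ and the $q_l$ of the visible bands outside $U(N)$. Put
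\[
\omega_0=r+\sqrt q,\qquad\theta=q/\omega_0\le\omega_0 .
\]
Since the cascade has stopped, $Nq\psi(\omega_0)\le C$. In particular, $Nq^2\le C$, so $\omega_0\le CL^{-50}$.

The function $\varphi(s)=\min(s,s^2/\theta)$ is increasing and satisfies $\varphi(3s)\le9\varphi(s)$. Summing over the groups,
\[
\sum_j\varphi(s_j)\le9\sum_{l\text{ visible}}\min(\rho_l,6q_l/\theta)+\frac2{N\theta}\le C(r+Lq/\theta)\le CL\omega_0=:\omega .
\]
Thus $\omega\le CL^{-49}$, and
\[
n\theta\omega^2(\kappa^2+\omega)\le CL^3nq\psi(\omega_0)\le CL^3n/N .
\]
Lemma \ref{ld} now gives the first assertion.

\emph{The function $R'$.} Let $L\le N_0\le N$, and note that $\tau(N)\sqrt N\le\tau(N_0)\sqrt{N_0}$. Band $l$ of the neighbor consists of at most $|J_l|$ unmoved coordinates, at most $L$ cores, and possibly the low group, in which case $2^l\le\tau(N)$. If its size $M$ is at least $64N_0$, the first or the last part has at least $M/3$ members. In both cases, $2^l\{M/(64N_0)\}^{1/2}\le\tau(N_0)/2$. So the floor of the neighbor at level $64N_0$ is at most $\tau(N_0)/2$.

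A core that was visible at level $N_0$ now has variance $2^{l^*}>\tau(N_0)/2$, so it is still visible. Its label variance is $(1-L^{-2})\rho_l$. \qed

\subsubsection{Proof of Corollary \ref{main}}
(i) Split the data into three nearly equal parts, and apply Theorem \ref{upper} to the first. This gives $1-\varrho(\hat w)\le1-R_c(n/L^{31})+L^{-2}$. Label the other two parts by the sign of their centered scores along $\hat w$.

After standardization, these scores are $\pm\{\varrho^{1/2}y_i+(1-\varrho)^{1/2}g_i\}+o_P(1)$, with a common sign, a common remainder and independent $g_i\sim N(0,1)$. Since $|y_i|\ge c$, an error requires $|g_i|\ge c(1-\varrho)^{-1/2}$. The fraction of errors therefore tends to zero. If $(1-\varrho)\log n\to0$, there are no errors with probability tending to one. Repeat with the second part in place of the first, and match the two labelings on the third part.

(ii) Let $N=nL^{200}$. If $R_c(N)\le L^{-50}$, apply Theorem \ref{lower}. Otherwise Proposition \ref{aon} gives $R(N)\le R_c(nL^{403})+L^{-50}$, which is bounded away from one. Theorem \ref{stat}(ii) then bounds $E(\err)$ away from zero. \qed

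\end{document}
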